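\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Class}[1]{\mathrm{#1}}
\newcommand{\Para}[1]{\text{\normalfont para-}\mathrm{#1}}
\newcommand{\Lang}[1]{\text{\normalfont\textsc{#1}}}
\newcommand{\PLang}[2]{\mathrm{p}_{#1}\Lang{-#2}}
\DeclareMathOperator{\cost}{cost}

\title{Solving Almost-2SAT in Parallel by Flipping Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In \textsc{almost-2sat} we are given a \textsc{2cnf} formula and
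  look for an assignment that falsifies at most $k$ clauses. Bannach,
  Skambath, and Tantau proved that this problem and its not-all-equal
  variant lie in $\Para{NL}^\uparrow$, that is, they can be solved in
  $f(k)$ rounds of nondeterministic logarithmic space. We give a short
  proof of their theorem, including the construction of an optimal
  assignment, that needs no flows, cuts, or linear programs. To
  \emph{flip} a path of the implication graph is to negate the
  literals in its clauses. Every unsatisfiable formula has three paths
  such that no flip lowers the number of falsified clauses by more
  than one, while for each assignment some flip does lower it. The
  algorithm is the resulting search tree of depth~$k$. Their theorem
  on vertex cover above a half-integral matching follows as a
  corollary. We also show that the not-all-equal variant lies in
  $\Para{L}^\uparrow$, which they had left open.
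\end{abstract}

\section{Introduction}

Whether all clauses of a \textsc{2cnf} formula can be satisfied is a
question about reachability in a directed graph. Whether all but $k$
of them can be satisfied is an $\Class{NP}$-complete question. Its
parameterized version, $\PLang{k}{almost-2sat}$, was introduced by
Mahajan and Raman~\cite{MR99} and shown to be fixed-parameter
tractable a decade later by Razgon and O'Sullivan~\cite{RO09}.

Bannach, Skambath, and Tantau~\cite{BST22} asked how well the problem
parallelizes. Their central result places it, together with
$\PLang{k}{almost-nae-2sat}$, in the subclass $\Para{NL}^\uparrow$ of
$\Para{NC}$. The proof reduces to vertex cover above a matching and
then parallelizes a branching algorithm guided by a linear program. It
uses the Nemhauser--Trotter theorem, flows in the Hochbaum network,
results of Iwata, Oka, and Yoshida~\cite{IOY14} on the components of
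residual graphs, and a closure property of $\Para{NL}^\uparrow$.

In this paper we stay with the formula. The textbook way to obtain a
search tree is to find a small obstruction and to guess which of its
clauses is falsified. This fails here because obstructions consist of
long chains of implications. However, we do not need to know
\emph{where} a chain is broken. If it leads from a true literal to a
false one, then turning \emph{all} of its implications around lowers
the number of falsified clauses by exactly one. It suffices to guess
the chain, and there are only three candidates.

\paragraph{Contribution I.}
We prove that $\PLang{k}{almost-2sat}$ and
$\PLang{k}{almost-nae-2sat}$ lie in $\Para{NL}^\uparrow$, and that
optimal assignments can be computed within the same bound
(Theorem~\ref{thm:main}). The only result we use without proof is
$\Class{NL}=\Class{coNL}$. Run sequentially, the algorithm takes time
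$O(3^k(n+m))$ for $n$ variables and $m$ clauses.

\paragraph{Contribution II.}
We draw two consequences, neither of which is needed for the main
theorem. First, we recover the result of~\cite{BST22} on vertex cover
above a half-integral matching (Corollary~\ref{cor:vc}). Second, we
answer the question from the conclusion of~\cite{BST22} by showing
$\PLang{k}{almost-nae-2sat}\in\Para{L}^\uparrow$
(Theorem~\ref{thm:nae}).

\paragraph{Related Work.}
To our knowledge, \cite{BST22} contains the only earlier proof of the
parallel bound. The sequential fpt-algorithms we know of all rest on
minimum cuts, maximum flows, or linear programs. They include
linear-time algorithms with base~$4$ in the
exponent~\cite{IOY14,RS17} and an algorithm with running time
$2.3146^k\cdot n^{O(1)}$~\cite{LNRRS14}, whose dependence on~$k$ is
better than ours.

The ingredients of our proof are known. Flipping a path is the logical
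counterpart of reversing an augmenting path. The identity behind it
appears in the theory of roof duality, see Boros and
Hammer~\cite{BH02}, and as a \textsc{max-sat} inference rule, see
Rule~4 of Li, Many\`a, and Planes~\cite{LMP07}. These works apply it
to a chain between two unit clauses in order to raise a lower bound.
Our three paths are a variant of the \emph{bicycles} of Chv\'atal and
Reed~\cite{CR92}. Regular paths were studied by Goldberg and
Karzanov~\cite{GK96}, and the prefixes we cut off are the \emph{nearly
regular paths} of Kullmann and Clewer~\cite{KC26}. The translation of
not-all-equal clauses, the computation of paths from distances, and
the storage of a search tree level as a list are as in~\cite{BST22}.
What we have not seen before is the step of \emph{branching on the
path to flip}, which turns the identity into an exact algorithm.

\paragraph{Organization of this Paper.}
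Section~\ref{sec:background} fixes the terminology, and
Section~\ref{sec:main} contains the complete proof of the main
theorem. The two consequences are derived in
Section~\ref{sec:consequences}.

\section{Background on Formulas and Parameterized Classes}
\label{sec:background}

\paragraph{Krom Formulas.}
A \textsc{2cnf} $\phi$ is a multiset of clauses with at most two
literals each. An assignment $\beta$ gives every literal a value in
$\{0,1\}$ with $\beta(\neg a)=1-\beta(a)$, and $\cost(\phi,\beta)$
counts the clauses without a true literal. The problem
$\PLang{k}{almost-2sat}$ asks whether $\cost(\phi,\beta)\le k$ for
some~$\beta$. In $\PLang{k}{almost-nae-2sat}$ we instead count the
clauses that do not contain both a true and a false literal.

We write a unit clause $(a)$ as $(a\vee a)$. An empty clause is
replaced by $(x_0\vee x_0)\wedge(\neg x_0\vee\neg x_0)$ in the first
problem and by $(x_0\vee x_0)$ in the second, where $x_0$ is an
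auxiliary variable. This preserves the counts, so from now on every
clause has the form $(a\vee b)$. The order of $a$ and $b$ is
irrelevant.

\paragraph{Implication Graphs and Paths.}
The \emph{implication graph} $D(\phi)$ has the literals as vertices.
Each occurrence of a clause $(a\vee b)$ contributes the two arcs
$\neg a\to b$ and $\neg b\to a$; parallel arcs are kept. An arc
$u\to v$ thus stems from a clause $(\neg u\vee v)$. A \emph{path} is a
walk without repeated vertices and may have length zero. A literal $x$
is \emph{contradictory} if $x$ and $\neg x$ are reachable from each
other. A \emph{path table} of a digraph stores, for each pair $(u,v)$
of vertices, a path from $u$ to~$v$ or the information that there is
none.

\paragraph{Up-Classes.}
A \emph{parameterized function} maps pairs $(w,k)$ of a string and a
number to such pairs, with the new parameter bounded in terms of~$k$.
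It lies in $\Para{FL}$ or $\Para{FNL}$ if a deterministic or
nondeterministic machine, respectively, computes it in work space
$f(k)+O(\log|w|)$ for a computable~$f$. A nondeterministic machine
must have an accepting computation and must write the same output on
all of them. Without the parameter we get $\Class{FL}$ and
$\Class{FNL}$. A parameterized function is \emph{linear} if its output
has length at most $f(k)\cdot|w|$ for a computable~$f$.

\begin{definition}[\cite{BST22}]\label{def:up}
  Let $\Class{C}\in\{\Class{L},\Class{NL}\}$. The class
  $\Para{FC}^\uparrow$ consists of the functions
  $(w,k)\mapsto L^{r(k)}(I(w,k))$, where the \emph{initial function}
  $I$ and the \emph{iterator} $L$ lie in $\Para{FC}$, the iterator is
  linear, and $r$ is computable. A problem belongs to
  $\Para{C}^\uparrow$ if the function that maps yes-instances to
  $(1,0)$ and no-instances to $(0,0)$ belongs to $\Para{FC}^\uparrow$.
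\end{definition}

\begin{fact}[\cite{Imm88,Sze88}]\label{fact:is}
  $\Class{NL}=\Class{coNL}$. Hence, $\Class{FNL}$ is closed under
  composition and contains all functions computable in logarithmic
  space with an oracle from $\Class{NL}$.
\end{fact}

\section{A Search Tree for Krom Formulas}\label{sec:main}

This section is devoted to the theorem of Bannach, Skambath, and
Tantau in its constructive form:

\begin{theorem}\label{thm:main}
  The problems $\PLang{k}{almost-2sat}$ and
  $\PLang{k}{almost-nae-2sat}$ belong to $\Para{NL}^\uparrow$. For
  both, a function in $\Para{FNL}^\uparrow$ maps every yes-instance to
  an optimal assignment.
\end{theorem}

We first determine the effect of one flip, then find the three paths
to branch on, and finally evaluate the search tree level by level.

\subsection{Flipping a Path}

A path $P=(v_0,\dots,v_p)$ in $D(\phi)$ is \emph{regular} if its
clauses $(\neg v_{i-1}\vee v_i)$ for $1\le i\le p$ are pairwise
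different. In this case, let $\phi^P$ arise from $\phi$ by replacing
the first copy of each of these clauses by $(v_{i-1}\vee\neg v_i)$.

\begin{lemma}\label{lem:flip}
  If $P$ is a regular path from $u$ to $v$, then every assignment
  $\beta$ satisfies
  \[
    \cost(\phi^P,\beta)=\cost(\phi,\beta)-\beta(u)+\beta(v).
  \]
\end{lemma}

\begin{proof}
  The clause $(\neg a\vee b)$ contributes $\beta(a)(1-\beta(b))$ to
  the cost, and $(a\vee\neg b)$ contributes $(1-\beta(a))\beta(b)$.
  The replacement therefore changes the cost by $\beta(b)-\beta(a)$.
  These changes telescope along~$P$.
\end{proof}

\subsection{Branching on Three Paths}

\begin{lemma}\label{lem:branch}
  If $\phi$ has a contradictory literal, then there are regular paths
  $P_1,P_2,P_3$ such that every assignment $\beta$ satisfies
  \[
    \cost(\phi,\beta)=1+\min_{i\in\{1,2,3\}}\cost(\phi^{P_i},\beta).
  \]
\end{lemma}

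\begin{proof}
  To \emph{cut} a path from a literal to its negation means to take
  its shortest prefix $(v_0,\dots,v_p)$ that contains two
  complementary literals. One of the two is~$v_p$. This prefix is
  regular, and hence so are its subpaths. Indeed, if steps $i<j$ had
  the same clause, then $v_{j-1}=v_{i-1}$ or $v_{j-1}=\neg v_i$. The
  former is impossible on a path, and the latter gives a complementary
  pair among $v_0,\dots,v_{p-1}$.

  Let $x$ be contradictory and cut a path from $x$ to $\neg x$. The
  result ends with a regular path
  \[
    P_1\text{ from $y$ to $\neg y$}
  \]
  for some literal~$y$. From $\neg y$ we can reach $\neg x$, then $x$,
  and then~$y$. So there is a path from $\neg y$ to~$y$, which we cut
  as well. The result passes through some literal $z$ and ends in
  $\neg z$, so it provides regular paths
  \[
    P_2\text{ from $\neg y$ to $z$}
    \qquad\text{and}\qquad
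    P_3\text{ from $\neg y$ to $\neg z$}.
  \]
  Under any $\beta$, one of the three paths leads from a true to a
  false literal: $P_1$ if $y$ is true, and $P_2$ or $P_3$ otherwise.
  By Lemma~\ref{lem:flip}, flipping this path lowers the cost by one,
  and no flip lowers it by more.
\end{proof}

\begin{example}
  In $\phi=(\neg y)\wedge(y\vee z)\wedge(\neg z)$ the only path from
  $\neg y$ to $y$ is $(\neg y,z,\neg z,y)$. It uses the middle clause
  twice, which is why we cut. The three flips yield
  \[
    (y)\wedge(y\vee z)\wedge(\neg z),\qquad
    (\neg y)\wedge(\neg y\vee\neg z)\wedge(\neg z),\qquad
    (\neg y)\wedge(\neg y\vee\neg z)\wedge(z).
  \]
  Their models are exactly the three assignments of cost~$1$
  for~$\phi$.
\end{example}

The formulas to which Lemma~\ref{lem:branch} does not apply are
satisfiable. This is the classical criterion of Aspvall, Plass, and
Tarjan~\cite{APT79}, and it is also known that a model can be found in
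parallel~\cite{CL88}. We include the argument. Fix an order of the
literals and let $R(a)$ be the set of literals reachable from~$a$,
read as a binary number.

\begin{lemma}\label{lem:model}
  If $\phi$ has no contradictory literal, then making $a$ true iff
  $R(a)<R(\neg a)$ defines a model of~$\phi$.
\end{lemma}

\begin{proof}
  We have $R(a)\ne R(\neg a)$ as $a$ is not contradictory, so this is
  an assignment. An arc $u\to v$ implies $R(v)\le R(u)$. A falsified
  clause $(a\vee b)$ would thus give
  $R(\neg a)<R(a)\le R(\neg b)<R(b)\le R(\neg a)$.
\end{proof}

\subsection{Evaluating the Search Tree in Parallel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For the not-all-equal problem, first replace every clause
  $(a\vee b)$ by $(a\vee b)\wedge(\neg a\vee\neg b)$. Exactly one of
  the two new clauses is falsified if $\beta(a)=\beta(b)$, and none
  otherwise. The initial function can do this, so it remains to treat
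  $\PLang{k}{almost-2sat}$.

  \emph{The algorithm.} The initial function maps $(\phi,k)$ to
  $(\Phi_0,k)$, where $\Phi_0$ is the list containing only~$\phi$.
  Given a list $\Phi$ and a number~$j$, the iterator acts as follows.
  \begin{enumerate}
  \item If some formula in $\Phi$ has no contradictory literal, it
    accepts with the model that Lemma~\ref{lem:model} provides for the
    first such formula.
  \item Otherwise, if $j=0$, it rejects.
  \item Otherwise, it replaces every $\psi\in\Phi$ by the formulas
    $\psi^{P_1},\psi^{P_2},\psi^{P_3}$ from Lemma~\ref{lem:branch} and
    decrements~$j$.
  \end{enumerate}
  Rejecting means to output $(0,0)$. Accepting means to output
  $(1,0)$ or, in the constructive version, the model without~$x_0$.
  Later iterations copy these answers. We use $r(k)=k+1$ iterations,
  after which an answer has been reached.

  \emph{Correctness.} Let $\Phi_i$ be the list after $i\le k$
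  executions of Step~3. Lemma~\ref{lem:branch} and induction on $i$
  show
  \[
    \cost(\phi,\beta)=i+\min_{\psi\in\Phi_i}\cost(\psi,\beta)
    \qquad\text{for all }\beta.
  \]
  If we accept at $\Phi_i$, then the model found has cost $i\le k$ for
  $\phi$ and no assignment has smaller cost. If we reject, then all
  formulas in $\Phi_k$ have a contradictory literal. By
  Lemma~\ref{lem:branch} they have cost at least~$1$ under every
  assignment, so $\phi$ always has cost at least $k+1$.

  \emph{Complexity.} A flip only changes sign bits. The list thus
  grows by a factor of three, and the iterator is linear. To see that
  it lies in $\Class{FNL}$, first compute a path table of $D(\psi)$
  for each $\psi\in\Phi$. Whether two vertices have distance at most
  $d$ is a question in $\Class{NL}$. With this oracle we output a path
  to $v$ by repeatedly moving to the first out-neighbor that is closer
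  to~$v$. Given the tables, the rest takes deterministic logarithmic
  space. Testing whether a literal is contradictory needs two lookups,
  comparing $R(a)$ with $R(\neg a)$ needs a scan of two rows, and
  cutting or flipping a stored path needs a constant number of
  pointers. Fact~\ref{fact:is} completes the proof.
\end{proof}

\begin{remark}
  Sequentially, a node of the search tree needs one computation of
  strongly connected components~\cite{APT79} and two graph searches.
  This gives the running time $O(3^k(n+m))$.
\end{remark}

\section{Consequences for Related Problems}\label{sec:consequences}

\subsection{Vertex Cover Above a Half-Integral Matching}

In~\cite{BST22} the main theorem is derived from a result on vertex
covers. We can go the other way, as is well known for ordinary
matchings~\cite{RRS11}. A \emph{half-integral matching} of a graph
$G=(V,E)$ is a map $\mu\colon E\to\{0,\frac12,1\}$ with
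$\mu(v):=\sum_{e\ni v}\mu(e)\le1$ for all $v\in V$. Its value is
$|\mu|=\sum_{e\in E}\mu(e)$.

\begin{problem}[$\PLang{g}{vc-above-relaxed-matching}$]
  \leavevmode\\
  \emph{Instance:} A graph $G$, a half-integral matching $\mu$ of $G$,
  and $g\in\mathbb N$.\\
  \emph{Parameter:} $g$\\
  \emph{Question:} Does $G$ have a vertex cover of size at most
  $|\mu|+g$?
\end{problem}

The special case of integral $\mu$ is $\PLang{g}{vc-above-matching}$.

\begin{corollary}\label{cor:vc}
  $\PLang{g}{vc-above-relaxed-matching}\in\Para{NL}^\uparrow$.
\end{corollary}

\begin{proof}
  Use a variable $x_v$ for each vertex. For each edge $e=\{u,v\}$ take
  $2g+1$ copies of $(x_u\vee x_v)$ and $2\mu(e)$ copies of
  $(\neg x_u\vee\neg x_v)$. For each vertex $v$ take $2-2\mu(v)$
  copies of $(\neg x_v)$. The true variables of an assignment of cost
  at most $2g$ form a vertex cover. The assignment belonging to a
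  vertex cover $S$ has cost
  \[
    \sum_{e\in E}2\mu(e)\bigl(|e\cap S|-1\bigr)
    +\sum_{v\in S}\bigl(2-2\mu(v)\bigr)
    =2\bigl(|S|-|\mu|\bigr).
  \]
  So we let the initial function write down this formula and run the
  algorithm of Theorem~\ref{thm:main} with $k=2g$.
\end{proof}

\subsection{Not-All-Equal Formulas Without Nondeterminism}

Our algorithm uses nondeterminism only to compute path tables. For
not-all-equal formulas the implication graph is initially symmetric,
and a few flips leave it almost Eulerian. This suffices for the
following theorem.

\begin{theorem}\label{thm:nae}
  $\PLang{k}{almost-nae-2sat}\in\Para{L}^\uparrow$.
\end{theorem}

The \emph{surplus} of a digraph is
$\sum_v\max\{0,\deg^+(v)-\deg^-(v)\}$, where parallel arcs are counted
with multiplicity. We combine Reingold's theorem with the idea of
tracking the earliest reachable position on a path, which Bhadra and
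Tewari~\cite{BT24} use for unions of directed paths.

\begin{fact}[\cite{Rei08}]\label{fact:reingold}
  A function in $\Class{FL}$ maps an undirected graph and two of its
  vertices to a path between them, or reports that there is none.
\end{fact}

\begin{lemma}\label{lem:surplus}
  There are $A,B\in\Class{FL}$ such that $B^h(A(D))$ contains a path
  table of $D$ whenever $D$ has surplus at most~$h$. The lengths of
  all strings $B^i(A(D))$ are bounded by one polynomial in the size
  of~$D$.
\end{lemma}

\begin{proof}
  At every vertex, pair the $j$th incoming with the $j$th outgoing arc
  as long as both exist. Following this pairing splits the arcs into
  closed trails and $s\le h$ open trails $W_1,\dots,W_s$, one for each
  unpaired outgoing arc. All trails can be traversed in logarithmic
  space. Let $D_0$ consist of all vertices and the closed trails, and
  let $D_i$ be $D_{i-1}$ together with~$W_i$. The string $B^i(A(D))$
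  will consist of $D$, the number $\min\{i,s\}$, and a path table of
  $D_{\min\{i,s\}}$. It is enough to compute walks, since a walk
  becomes a path if we always continue from the last occurrence of the
  current vertex.

  For $D_0$, use Fact~\ref{fact:reingold} in the underlying undirected
  graph. Replace each arc that is traversed backwards by the remainder
  of its closed trail.

  Now suppose that we have the table of $D_{i-1}$, and write
  $u\leadsto v$ for reachability in~$D_{i-1}$. Let
  $W_i=(w_0,\dots,w_p)$ and consider a pair $(u,v)$. If $u\leadsto v$,
  or if $u\leadsto w_a$ holds for no~$a$, the old entry remains
  correct. Otherwise, walk from $u$ to $w_a$ for the least $a$ with
  $u\leadsto w_a$. As long as there are indices $c<a\le b$ with
  $w_b\leadsto w_c$, follow $W_i$ from $w_a$ to~$w_b$, walk to $w_c$
  using the table, and set $a:=c$. This needs a constant number of
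  pointers, and it stops because $a$ decreases.

  For the final value of $a$, let $X$ be the set of all $t$ with
  $u\leadsto t$ or with $w_b\leadsto t$ for some $b\ge a$. This set
  contains $u$ and is closed under the arcs of~$D_{i-1}$. By the
  initial choice of $a$ and the stopping condition, $w_c\in X$ implies
  $c\ge a$, so $X$ is also closed under the arcs of~$W_i$. Hence, if
  $v\notin X$, there is no path from $u$ to $v$ in $D_i$ and we
  discard the walk. If $v\in X$, we complete the walk by following
  $W_i$ to some $w_b$ with $b\ge a$ and $w_b\leadsto v$ and then using
  the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nae}]
  We run the algorithm of Theorem~\ref{thm:main}. The clauses
  $(a\vee b)$ and $(\neg a\vee\neg b)$ contribute two pairs of
  opposite arcs, so the first implication graph has surplus~$0$.
  Flipping $(v_0,\dots,v_p)$ reverses the arcs of this path and those
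  of its mirror image $(\neg v_p,\dots,\neg v_0)$. Reversing a path
  changes $\deg^+-\deg^-$ only at its ends, by $-2$ and $+2$. Thus,
  all implication graphs that occur have surplus at most $4k$.

  By Lemma~\ref{lem:surplus}, each of the $k+1$ iterations can be
  replaced by $4k+2$ passes in $\Class{FL}$: apply $A$ once and $B$
  $4k$ times to the graphs of all formulas in the list, and then
  execute Steps~1--3 with the resulting tables. All intermediate
  strings have length at most $3^k\cdot|\phi|^{O(1)}$. The initial
  function pads its output to this length and adds $k$ and a pass
  counter. The iterator performs the pass indicated by the counter and
  keeps the length unchanged, except that the last pass removes
  everything but the answer. It is therefore linear, and
  $(k+1)(4k+2)$ iterations suffice.
\end{proof}

In particular, deleting $k$ edges to make a graph bipartite is a
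problem in $\Para{L}^\uparrow$: write $(x_u\vee x_v)$ for every edge
$\{u,v\}$.

\section{Conclusion and Outlook}

We have solved $\PLang{k}{almost-2sat}$ with a ternary search tree
whose only operation is to flip a path. Each level lowers the optimum
by exactly one and needs nothing beyond reachability, so the tree fits
the definition of $\Para{NL}^\uparrow$ directly. For not-all-equal
formulas, the flips disturb the symmetry of the implication graph so
little that nondeterminism can be avoided.

Our algorithms still store the formulas between rounds. We leave open
whether the iteration can be removed, that is, whether
$\PLang{k}{almost-2sat}\in\Para{NL}$ and
$\PLang{k}{almost-nae-2sat}\in\Para{L}$. It would also be interesting
to know whether a more careful choice of paths can lower the base~$3$.

\end{document}
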